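\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}

\begin{document}

\title{A short proof of the critical limit laws for functionals of two independent Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the first- and second-order limit laws for additive functionals of two independent Gaussian processes in the critical case $Hd=2$, under the hypotheses of Song, Xu and Yu. The moments are computed by dominated convergence and a one-step recursion, with no chaining argument. The proof also corrects the limit. It is governed by a chi-square variable with $(\alpha_2/\alpha_1)^{d/2}$ degrees of freedom, where $\alpha_1$ and $\alpha_2$ are the variance constants of long and short increments. This is the limit stated by those authors when $\alpha_1=\alpha_2$, as for fractional Brownian motion. When $\alpha_1\ne\alpha_2$, their formula does not hold.

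\vskip.2cm\noindent{\it Keywords:} Limit theorem, Gaussian processes, method of moments, chi-square distribution, records.

\vskip.2cm\noindent{\it Subject Classification: Primary 60F05; Secondary 60G15, 60G22.}
\end{abstract}

\section{Introduction}

Let $X=\{X_t,\,t\ge0\}$ be a measurable centered Gaussian process in $\R^d$ whose components $X^1,\dots,X^d$ are independent and identically distributed. Suppose that $\Var(X^1_t)=\alpha_1t^{2H}$ for some $\alpha_1>0$ and $H\in(0,1)$, and let $\wt X$ be an independent copy of $X$. We study
\begin{equation}\label{functional}
\int_0^{e^{nt_1}}\!\!\int_0^{e^{nt_2}}f(X_u-\wt X_v)\,du\,dv,\qquad n\to\infty,
\end{equation}
in the critical case $Hd=2$. For fractional Brownian motion (fBm) with $H\le1/2$, Bi and Xu \cite{bx} proved that \eqref{functional}, divided by $n$, converges in law to a multiple of a squared normal variable. Song, Xu and Yu \cite{sxy} considered a much larger class of processes, and also the case $\int f=0$, where the right normalization is $\sqrt n$.

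Their assumptions are the following. We write them as limits, uniform in the remaining variables. For $0<t_1<t_2<t_3<t_4$, put $\Delta t_i=t_i-t_{i-1}$ and let $\rho$ be the correlation of $X^1_{t_2}-X^1_{t_1}$ and $X^1_{t_4}-X^1_{t_3}$.
\begin{itemize}
\item[(A1)] $t^{-2H}\Var(X^1_{t+h}-X^1_h)\to\alpha_1$ as $h/t\to0$.
\item[(A2)] $h^{-2H}\Var(X^1_{t+h}-X^1_t)\to\alpha_2$ as $h/t\to0$, for some $\alpha_2>0$.
\item[(B)] For each $m$ there is $\kappa>0$ such that, for all $0=u_0<u_1<\dots<u_m$ and $y_k\in\R^d$,
\[
\Var\Big(\sum_{k=1}^my_k\cdot(X_{u_k}-X_{u_{k-1}})\Big)\ge\kappa\sum_{k=1}^m|y_k|^2(u_k-u_{k-1})^{2H}.
\]
\item[(C1)] $\rho\to0$ as $\Delta t_2/\Delta t_4$ tends to $0$ or to $\infty$.
\item[(C2)] $\rho\to0$ as $(\Delta t_2\vee\Delta t_4)/\Delta t_3\to0$.
\end{itemize}
Examples are fBm ($\alpha_1=\alpha_2=1$), sub-fBm ($\alpha_1=2-2^{2H-1}$, $\alpha_2=1$) and bi-fBm with second parameter $K$ ($\alpha_1=1$, $\alpha_2=2^{1-K}$); see \cite[Section 2]{sxy} and \cite{hlx}.

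Set $\theta=(\alpha_2/\alpha_1)^{d/2}$ and $\wh f(x)=\int f(z)e^{\iota x\cdot z}dz$. Let $\chi^2_\theta$ be a chi-square variable with $\theta$ degrees of freedom, that is, a Gamma variable with shape $\theta/2$ and scale $2$. Its moments are
\[
\E[(\chi^2_\theta)^m]=\theta(\theta+2)\cdots(\theta+2m-2).
\]
Our main results are the next two theorems.

\begin{theorem}\label{thm1}
Assume $Hd=2$, (A1), (A2), (B) and (C1). Let $f:\R^d\to\R$ be bounded and measurable, with $\int|f(x)||x|^\beta dx<\infty$ for some $\beta>0$. Then, for all $t_1,t_2\ge0$,
\[
\frac1n\int_0^{e^{nt_1}}\!\!\int_0^{e^{nt_2}}f(X_u-\wt X_v)\,du\,dv\law C_{f,d}\,(t_1\wedge t_2)\,\chi^2_\theta,
\]
where
\[
C_{f,d}=\frac d4B\Big(\frac d4,\frac d4\Big)\frac1{(2\pi\alpha_2)^{d/2}}\int_{\R^d}f(x)\,dx.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Assume in addition (C2) and $\int f=0$. Then, for all $t_1,t_2\ge0$,
\[
\frac1{\sqrt n}\int_0^{e^{nt_1}}\!\!\int_0^{e^{nt_2}}f(X_u-\wt X_v)\,du\,dv\law\sqrt{D_{f,d}\,(t_1\wedge t_2)\,\chi^2_\theta}\;\eta,
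\]
where $\eta$ is a standard normal variable independent of $\chi^2_\theta$ and
\[
D_{f,d}=\frac{dB(\frac d4,\frac d4)\Gamma^2(\frac{d+4}4)}{\pi^{d/2}(2\pi\alpha_2)^d}\int_{\R^d}|\wh f(x)|^2|x|^{-d}dx.
\]
\end{theorem}

The same argument covers a single process, the subject of \cite[Theorems 1.5 and 1.6]{sxy}.

\begin{theorem}\label{thm3}
Replace $Hd=2$ by $Hd=1$, and let $Y_\theta$ be a Gamma variable with shape $\theta$ and scale $1$. Under the other hypotheses of Theorems \ref{thm1} and \ref{thm2} respectively, for $t\ge0$,
\[
\frac1n\int_0^{e^{nt}}f(X_u)\,du\law\frac{\wh f(0)}{(2\pi\alpha_2)^{d/2}}\,tY_\theta,\qquad
\frac1{\sqrt n}\int_0^{e^{nt}}f(X_u)\,du\law\sqrt{\overline D_{f,d}\,tY_\theta}\;\eta,
\]
where $\eta$ is independent of $Y_\theta$ and $\overline D_{f,d}=d\,\Gamma(\frac d2)\pi^{-d/2}(2\pi\alpha_2)^{-d}\int|\wh f(x)|^2|x|^{-d}dx$.
\end{theorem}

\begin{remark}[A correction]\label{correction}
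Theorems 1.3 and 1.4 of \cite{sxy} have the same hypotheses and constants as Theorems \ref{thm1} and \ref{thm2}, but have $Z_\lambda\wt Z_\lambda N^2$ in place of $\chi^2_\theta$. Here $\lambda=\sqrt\theta$, the three factors are independent, $N$ is standard normal, and $Z_\lambda,\wt Z_\lambda$ have $m$-th moment $\Gamma(m+\lambda)/(m!\,\Gamma(\lambda))$. (We refer throughout to the arXiv text of November 2017.)

If $\alpha_1=\alpha_2$, then $Z_1=1$, and our theorems are exactly theirs. Otherwise their statements cannot stand. For $\lambda>1$, which includes every bi-fBm with $K<1$, no variable $Z_\lambda$ exists, since its variance would be $\lambda(1-\lambda)/2<0$. For $\lambda<1$ it exists, but
\[
\E[(\chi^2_\theta)^2]-\E[(Z_\lambda\wt Z_\lambda N^2)^2]=\lambda^2(\lambda^2+2)-\tfrac34\lambda^2(\lambda+1)^2=\tfrac14\lambda^2(1-\lambda)(5-\lambda)>0.
\]
So the limit stated there differs from the one proved here whenever the latter is nonzero. Remark \ref{slip} locates the discrepancy.
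\end{remark}

For Brownian motions, limit laws of this type go back to Le Gall \cite{legall} and Biane \cite{biane}. For one fBm with $Hd=1$, the second-order law is due to Xu \cite{xu}. The proof in \cite{sxy}, the only one we know in the present generality, combines the chaining argument of Nualart and Xu \cite{nx1} with a pairing technique and a long series of truncations in both time and frequency. The later papers \cite{nx3,hlx} develop these tools below the critical dimension.

We keep several ideas from this literature. The Fourier formula for the moments and its symmetrization by the Cauchy--Schwarz inequality come from \cite{nx1,nx2,bx}. Separating the scales, and then replacing a sum of frequencies by its longest term, is done in \cite{bx,sxy}. The observation that only permutations preserving pairs contribute at second order is due to \cite{sxy}. No result of these papers is used in our proofs.

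Three things make the argument short. First, we never cut up the time domain. At separated frequencies the whole time integral is evaluated by dominated convergence, in one lemma that serves both theorems. Second, a variance bound lets us assume that $\wh f$ is supported in an annulus when $\int f=0$. The chaining argument then reduces to the remark that two consecutive frequencies cannot both be small. Third, the contributing permutations are counted by deleting the largest frequency, which produces the factor $\theta+2(m-1)$ directly.

Section 2 contains the three basic lemmas. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. The Appendix evaluates the constants and treats Theorem \ref{thm3}. The letter $c$ denotes constants independent of the time horizon, $B(0,R)$ is the closed ball of radius $R$ in $\R^d$, and $\mathscr P_m$ is the set of permutations of $\{1,\dots,m\}$.

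\section{Preliminaries}

Until the Appendix, $Hd=2$, and all functions $f$ are real, bounded and integrable. Thus $\wh f$ is bounded, uniformly continuous and square integrable. Put
\[
T=e^{n(t_1\wedge t_2)},\qquad L=\log T,\qquad F(f)=\int_0^T\!\!\int_0^Tf(X_u-\wt X_v)\,du\,dv.
\]
The density of $X_u-\wt X_v$ is at most $c(u\vee v)^{-2}$. Hence \eqref{functional} differs from $F(f)$ by at most $c\|f\|_1T\int_T^\infty s^{-2}ds=c\|f\|_1$ in $L^1$. If $t_1\wedge t_2=0$, both theorems follow at once. Otherwise it suffices to find the limit laws of $F(f)/L$ and $F(f)/\sqrt L$ as $T\to\infty$. We use the constants
\begin{equation}\label{abl}
a=\int_0^\infty e^{-\alpha_2s^{2H}/2}ds,\qquad b=H\,|S^{d-1}|,\qquad\lambda=(\alpha_2/\alpha_1)^{1/(2H)},
\end{equation}
where $|S^{d-1}|$ is the area of the unit sphere. Note that $\lambda^2=\theta$.

Fix $m\ge1$. To $x\in(\R^d)^m$ and $\sigma\in\mathscr P_m$ we associate the tail sums
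\[
y_k=x_k+\dots+x_m,\qquad y^\sigma_k=x_{\sigma(k)}+\dots+x_{\sigma(m)}.
\]
We use $y$ as the variable, so that $x_k=y_k-y_{k+1}$ with $y_{m+1}=0$. With $u_0=0$, define
\[
P(y)=\prod_{k=1}^m\wh f(x_k),\qquad
J(y)=\int_{0<u_1<\dots<u_m<T}\exp\Big(-\frac12\Var\sum_{k=1}^my_k\cdot(X_{u_k}-X_{u_{k-1}})\Big)du.
\]
The map $y\mapsto y^\sigma$ preserves $P$ and Lebesgue measure. Let $w(z)=T^2\wedge|z|^{-d}$. Assumption (B) and polar coordinates give, for fixed $R>0$,
\begin{equation}\label{w}
J(y)^2\le c\prod_{k=1}^mw(y_k),\qquad\int_{B(0,R)}w(z)\,dz=bL+O(1).
\end{equation}
All error terms will be controlled by the measure
\[
\nu(dy)=|P(y)|\prod_{k=1}^mw(y_k)\,dy\qquad\text{on }\R^{md}.
\]

\begin{lemma}\label{moment}
If $\nu$ is finite, then
\begin{equation}\label{mom}
\E[F(f)^m]=\frac{m!}{(2\pi)^{md}}\sum_{\sigma\in\mathscr P_m}\int_{\R^{md}}P(y)J(y)J(y^\sigma)\,dy.
\end{equation}
Moreover, with $c$ independent of $f$ and of the Borel set $G$,
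\begin{equation}\label{cs}
\int_{\{y\notin G\text{ or }y^\sigma\notin G\}}|P(y)|J(y)J(y^\sigma)\,dy\le c\,\nu(\R^{md})^{1/2}\,\nu(G^c)^{1/2}.
\end{equation}
In particular, $|\E[F(f)^m]|\le c\,\nu(\R^{md})$.
\end{lemma}

\begin{proof}
Inequality \eqref{cs} follows from the Cauchy--Schwarz inequality, \eqref{w} and the invariance of $|P(y)|dy$ under $y\mapsto y^\sigma$. Let $\varphi_u(x)=\exp(-\frac12\Var\sum_kx_k\cdot X_{u_k})$. For distinct positive $u_k$ this function is integrable by (B), so Fourier inversion of the Gaussian density gives
\[
\E\prod_{k=1}^mf(X_{u_k}-\wt X_{v_k})=(2\pi)^{-md}\int\prod_{k=1}^m\wh f(x_k)\,\varphi_u(x)\varphi_v(x)\,dx.
\]
Integrate over $u,v\in[0,T]^m$, using $\int_{[0,T]^m}\varphi_u(x)\,du=\sum_\sigma J(y^\sigma)$. Symmetry in $x_1,\dots,x_m$ turns one of the two sums over permutations into the factor $m!$. Fubini's theorem applies by \eqref{cs} with $G=\emptyset$.
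\end{proof}

\begin{lemma}\label{variance}
If $M(f):=\int|\wh f(x)||x|^{-d}dx<\infty$, then $\limsup_{T\to\infty}L^{-1}\E[F(f)^2]\le c\,\|\wh f\|_\infty M(f)$, with $c$ independent of $f$.
\end{lemma}

\begin{proof}
Take $m=2$. Splitting at $|y_1|=1$, and using the Cauchy--Schwarz inequality on $|y_1|>1$, we get
\[
\int|\wh f(y_1-y_2)|\,w(y_1)\,dy_1\le\|\wh f\|_\infty(bL+c)+c\|\wh f\|_2.
\]
Multiply by $|\wh f(y_2)|w(y_2)\le|\wh f(y_2)||y_2|^{-d}$, integrate, and apply Lemma \ref{moment}.
\end{proof}

Call $k$ a \emph{record} of $y$ if $|y_k|<|y_j|$ for all $j<k$. In particular $1$ is a record. Let $r(y)$ be the number of records.

\begin{lemma}\label{key}
Let $T\to\infty$ along a sequence, and let $y=y(T)$ satisfy $T^H|y_k|\to\infty$ for all $k$. Suppose that for each pair $j<k$ one of the following holds:
\begin{itemize}
\item[(i)] $\big|\log(|y_j|/|y_k|)\big|\to\infty$;
\item[(ii)] (C2) is in force, and $|y_l|=o(|y_j|\wedge|y_k|)$ for some $l$ with $j<l<k$.
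\end{itemize}
Then
\[
J(y)\sim a^m\lambda^{r(y)}\prod_{k=1}^m|y_k|^{-1/H}.
\]
\end{lemma}

\begin{proof}
By (A2) and the formula for $\Var(X^1_t)$, the process is continuous in $L^2$. So (C1) and (C2) remain true when $t_1=0$ or $t_2=t_3$: shift the two intervals by $\varepsilon$ and $2\varepsilon$, and let $\varepsilon\to0$.

Passing to subsequences, we may assume that the set of records is fixed. Put $\tau_k=|y_k|^{-1/H}=o(T)$ and substitute $u_k-u_{k-1}=\tau_ks_k$. With $U_k=y_k\cdot(X_{u_k}-X_{u_{k-1}})$,
\[
\frac{J(y)}{\tau_1\cdots\tau_m}=\int_{(0,\infty)^m}\mathbf 1_{\{\sum\tau_ks_k<T\}}\exp\Big(-\frac12\Var\sum_kU_k\Big)ds.
\]
By (B), the integrand is at most $\exp(-\frac\kappa2\sum s_k^{2H})$. Fix $s$. The indicator tends to $1$.

If $k$ is a record, (ii) is impossible for $j<k$. So $\tau_j=o(\tau_k)$ for all $j<k$, and $\Var U_k\to\alpha_1s_k^{2H}$ by (A1). If $k$ is not a record, then $\tau_j\ge\tau_k$ for some $j<k$. Either (i) or (ii) then gives $\tau_k=o(u_{k-1})$, and $\Var U_k\to\alpha_2s_k^{2H}$ by (A2). For $j<k$, the correlation of $U_j$ and $U_k$ tends to $0$, by (C1) in case (i) and by (C2) in case (ii).

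The integrand therefore converges to a product, in which a record contributes $\int_0^\infty e^{-\alpha_1s^{2H}/2}ds=\lambda a$ and any other index contributes $a$. Dominated convergence finishes the proof.
\end{proof}

Since the sequence $y(T)$ is arbitrary, the equivalence in Lemma \ref{key} is uniform on the sets where we apply it.

\section{Proof of Theorem \ref{thm1}}

We take $T$ so large that $L>4m$. The moments concentrate on the set of separated frequencies
\[
G_m=\Big\{y:\ LT^{-H}<|y_k|<\frac1L\ \text{ for all }k,\quad\frac{|y_j|}{|y_k|}\notin\Big[\frac1L,L\Big]\ \text{ for all }j\ne k\Big\}.
\]
Indeed, fix $R>0$. The integral of $w$ is $O(\log L)$ over $\{|z|\le LT^{-H}\}$, over $\{1/L\le|z|\le R\}$, and over each shell $\{s/L\le|z|\le sL\}$, uniformly in $s>0$. Together with \eqref{w}, this gives
\begin{equation}\label{mass}
\int_{B(0,R)^m\setminus G_m}\prod_kw(y_k)\,dy=o(L^m),\qquad\int_{G_m}\prod_k|y_k|^{-d}dy\sim(bL)^m.
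\end{equation}

We next describe $y^\sigma$ for $y\in G_m$. Write $\sigma$ as the word $0\,\sigma(1)\cdots\sigma(m)$, and call the place just before $\sigma(i)$ the \emph{$i$-th cut}. With $S_i=\{\sigma(i),\dots,\sigma(m)\}$,
\begin{equation}\label{cut}
y^\sigma_i=\sum_{k=1}^m\big(\mathbf 1_{S_i}(k)-\mathbf 1_{S_i}(k-1)\big)y_k.
\end{equation}
So $y_k$ occurs in $y_i^\sigma$, with coefficient $\pm1$, exactly when the $i$-th cut separates the letters $k-1$ and $k$. This happens at least for $k=\min S_i$. The longest $y_k$ that occurs is the \emph{leader} of $y^\sigma_i$, and $|y^\sigma_i|/|y_k|$ then lies within $m/L$ of $1$.

Call $\sigma$ \emph{admissible} for $y$ if the $m$ leaders are distinct. There are two cases.
\begin{itemize}
\item[(a)] If $\sigma$ is not admissible, two entries of $y^\sigma$ have lengths within a factor $2$, so $y^\sigma\notin G_m$.
\item[(b)] If $\sigma$ is admissible, the lengths $|y_i^\sigma|$ are a rearrangement of the $|y_k|$, up to factors $1+O(1/L)$.
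\end{itemize}

\begin{lemma}\label{count}
For $y\in G_m$, let $Q(y)=\sum\lambda^{r(y)+r(y^\sigma)}$, the sum being over the admissible $\sigma$. Then
\[
m!\int_{G_m}Q(y)\prod_{k=1}^m|y_k|^{-d}dy\sim(bL)^m\,\E[(\chi^2_\theta)^m].
\]
\end{lemma}

\begin{proof}
Let $y_k$ be the longest entry of $y$, and delete it to get $y'\in G_{m-1}$. We claim that
\begin{equation}\label{rec}
Q(y)=\theta\,Q(y')\ \text{ if }k=1,\qquad Q(y)=2\,Q(y')\ \text{ if }k\ge2,
\end{equation}
where $Q=1$ for the empty sequence.

The vector $y_k$ leads every sum in which it occurs. So an admissible word has only one cut between the letters $k-1$ and $k$; that is, they are neighbors. Consider any word with this property, and let the $i$-th cut be the one between them. Then $y_i^\sigma$ is the longest entry of $y^\sigma$. Fuse the two letters into the letter $k-1$ and lower the larger letters by one, obtaining $\sigma'\in\mathscr P_{m-1}$. By \eqref{cut}, $(y')^{\sigma'}$ is $y^\sigma$ with its $i$-th entry deleted. Hence $\sigma$ is admissible for $y$ if and only if $\sigma'$ is admissible for $y'$.

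Deleting the longest entry of a sequence lowers the number of records by one if that entry comes first, and leaves it unchanged otherwise. If $k=1$, the word must begin with $0\,1$. So each $\sigma'$ comes from one $\sigma$, we have $i=1$, and both $y$ and $y^\sigma$ lose a record. This gives the factor $\lambda^2=\theta$. If $k\ge2$, each $\sigma'$ comes from two words $\sigma$, we have $i\ge2$, and no record is lost. This proves \eqref{rec}.

By \eqref{rec}, $Q(y)$ depends only on the relative order of $|y_1|,\dots,|y_m|$, and its sum $q_m$ over the $m!$ orders satisfies
\[
q_m=\big(\theta+2(m-1)\big)q_{m-1},\qquad q_0=1.
\]
Thus $q_m=\E[(\chi^2_\theta)^m]$. By symmetry, each order carries the fraction $1/m!$ of the second integral in \eqref{mass}.
\end{proof}

\begin{proposition}\label{first}
If $\wh f$ has compact support, then $L^{-m}\E[F(f)^m]\to C_{f,d}^m\,\E[(\chi^2_\theta)^m]$ for all $m\ge1$.
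\end{proposition}

\begin{proof}
The function $P$ is bounded and vanishes outside some $B(0,R)^m$. So $\nu(\R^{md})=O(L^m)$ and $\nu(G_m^c)=o(L^m)$, by \eqref{w} and \eqref{mass}. By \eqref{cs} and (a), up to an error $o(L^m)$ we may keep in \eqref{mom} only the $y\in G_m$ and the $\sigma$ admissible for $y$. For these, $P(y)=\wh f(0)^m+o(1)$ uniformly. By (b), Lemma \ref{key} applies to both $y$ and $y^\sigma$, and gives uniformly
\[
J(y)J(y^\sigma)\sim a^{2m}\lambda^{r(y)+r(y^\sigma)}\prod_k|y_k|^{-d}.
\]
Lemma \ref{count} now yields
\[
L^{-m}\E[F(f)^m]\to\Big(\frac{a^2b\,\wh f(0)}{(2\pi)^d}\Big)^m\E[(\chi^2_\theta)^m].
\]
The constant in parentheses is $C_{f,d}$, by \eqref{const}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take a real even $\psi\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and define $g$ by $\wh g=\psi\wh f$. As the convolution of $f$ with a real Schwartz function, $g$ is real, bounded and integrable. Since $\wh f-\wh g$ is square integrable and vanishes near $0$, we have $M(f-g)<\infty$. So $F(f-g)/L\to0$ in $L^2$, by Lemma \ref{variance}. The law of $\chi^2_\theta$ has an exponential moment and is therefore determined by its moments. Hence Proposition \ref{first} gives $F(g)/L\law C_{g,d}\chi^2_\theta$, and $C_{g,d}=C_{f,d}$.
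\end{proof}

\begin{remark}\label{slip}
Step 3 of the proof of \cite[Proposition 3.3]{sxy} gives equal weight to all $(m!)^2$ pairs formed by an ordering of the time increments of $X$ and an ordering of those of $\wt X$. But these are the orderings of $y$ and $y^\sigma$, and they are linked. For $m=2$, the only nontrivial permutation gives $y^\sigma=(y_1,y_1-y_2)$, and it is admissible only when $|y_1|<|y_2|$. The two orderings thus always agree, and two of the four pairs have weight zero. When $\lambda=1$ only the total weight matters, so the result is unaffected.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

We first treat functions whose Fourier transform is supported in an annulus.

\begin{proposition}\label{second}
Assume (C2), and let $\wh f$ have compact support in $\R^d\setminus\{0\}$. Then $L^{-m/2}\E[F(f)^m]$ tends to $0$ if $m$ is odd, and to $(2p-1)!!\,D_{f,d}^p\,\E[(\chi^2_\theta)^p]$ if $m=2p$.
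\end{proposition}

\begin{proof}
Choose $\delta,R>0$ such that $\wh f(x)=0$ unless $2\delta\le|x|\le R/m$.

\smallskip\noindent\textbf{Step 1.} We locate the mass of $\nu$. Call $y_k$ \emph{small} if $|y_k|<\delta$. If $P(y)\ne0$, then $y\in B(0,R)^m$, and no two consecutive terms of $y_1,\dots,y_m,y_{m+1}=0$ are small. So at most $\lfloor m/2\rfloor$ entries of $y$ are small. By \eqref{w}, the set on which exactly $j$ entries are small has $\nu$-measure $O(L^j)$. Therefore $\nu(\R^{md})=O(L^{\lfloor m/2\rfloor})$, and Lemma \ref{moment} settles the odd moments.

Let $m=2p$. There can be $p$ small entries only if they are $y_1,y_3,\dots,y_{2p-1}$. Write $z_j=y_{2j-1}$ and $\zeta_j=y_{2j}$ for $1\le j\le p$, and put
\[
G=\big\{y:\ z\in G_p,\quad\delta\le|\zeta_j|\le R\ \text{ for all }j,\quad|\zeta_j\pm\zeta_l|>4/L\ \text{ for all }j\ne l\big\}.
\]
Where the small entries are exactly the odd ones, $\nu(dy)\le c\prod_jw(z_j)\,dz\,d\zeta$. The last condition in $G$ removes a set of $\zeta\in B(0,R)^p$ whose Lebesgue measure tends to $0$. Hence \eqref{mass} gives $\nu(G^c)=o(L^p)$.

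\smallskip\noindent\textbf{Step 2.} We identify the permutations that contribute. With $z_{p+1}=0$,
\[
x_{2j-1}=z_j-\zeta_j,\qquad x_{2j}=\zeta_j-z_{j+1}.
\]
So for $y\in G$ and $i\ne i'$, we have $|x_i+x_{i'}|<2/L$ if and only if $\{i,i'\}$ is one of the pairs $\{2j-1,2j\}$. If $y$ and $y^\sigma$ both lie in $G$, it follows that $\sigma$ maps pairs to pairs.

A permutation $\sigma$ that maps pairs to pairs induces a permutation $\pi\in\mathscr P_p$ of the pairs, and each $\pi$ arises from $2^p$ such $\sigma$. Since the $z_j$ are the tail sums of the vectors $x_{2j-1}+x_{2j}$, for $y\in G$ we have
\begin{equation}\label{pairs}
y^\sigma_{2j-1}=z^\pi_j,\qquad y^\sigma_{2j}=\pm\zeta_{\pi(j)}+O(1/L).
\end{equation}
By (a), $y^\sigma\in G$ also forces $\pi$ to be admissible for $z$. Thus, by \eqref{cs} and up to an error $o(L^p)$, we may keep in \eqref{mom} only the $y\in G$ and the pair-preserving $\sigma$ whose $\pi$ is admissible for $z$.

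\smallskip\noindent\textbf{Step 3.} We evaluate these terms. By \eqref{pairs} and (b), Lemma \ref{key} applies to both $y$ and $y^\sigma$: two even indices satisfy (ii), and any other two satisfy (i). For large $T$ no even index is a record, so $r(y)=r(z)$ and $r(y^\sigma)=r(z^\pi)$. Hence, uniformly,
\[
J(y)J(y^\sigma)\sim a^{4p}\lambda^{r(z)+r(z^\pi)}\prod_{j=1}^p|z_j|^{-d}|\zeta_j|^{-d},\qquad P(y)=\prod_{j=1}^p|\wh f(\zeta_j)|^2+o(1).
\]
The second relation uses the uniform continuity of $\wh f$ and $\wh f(-x)=\overline{\wh f(x)}$. The integral over $\zeta$ tends to $V^p$, where $V=\int|\wh f(x)|^2|x|^{-d}dx$. The sum over $\pi$ and the integral over $z$ are given by Lemma \ref{count}. Altogether,
\[
L^{-p}\E[F(f)^{2p}]\to\frac{(2p)!}{(2\pi)^{2pd}}\,2^pa^{4p}V^p\,\frac{b^p}{p!}\,\E[(\chi^2_\theta)^p]
=(2p-1)!!\Big(\frac{4a^4bV}{(2\pi)^{2d}}\Big)^p\E[(\chi^2_\theta)^p].
\]
The constant in the last parentheses is $D_{f,d}$, by \eqref{const}.
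\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\wh f(0)=0$, the moment condition on $f$ gives $|\wh f(x)|\le c|x|^{\beta\wedge1}$. As $\wh f$ is also square integrable, $M(f)<\infty$. Choose even functions $\psi_k\in C_c^\infty(\R^d\setminus\{0\})$ with $0\le\psi_k\le1$ and $\psi_k\to1$ pointwise off the origin, and define $f_k$ by $\wh f_k=\psi_k\wh f$.

The limits in Proposition \ref{second} for $f_k$ are the moments of $(D_{f_k,d}\chi^2_\theta)^{1/2}\eta$. They determine its law, because $|(\chi^2_\theta)^{1/2}\eta|\le(\chi^2_\theta+\eta^2)/2$ has an exponential moment. So, for each $k$,
\[
F(f_k)/\sqrt L\law(D_{f_k,d}\,\chi^2_\theta)^{1/2}\eta.
\]
As $k\to\infty$, dominated convergence gives $D_{f_k,d}\to D_{f,d}$ and, with Lemma \ref{variance},
\[
\limsup_{T\to\infty}L^{-1}\E\big[(F(f)-F(f_k))^2\big]\le c\,\|\wh f\|_\infty M(f-f_k)\to0.
\]
These three facts imply $F(f)/\sqrt L\law(D_{f,d}\,\chi^2_\theta)^{1/2}\eta$, as one sees by testing against bounded Lipschitz functions.
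\end{proof}

\section{Appendix}

The constants in \eqref{abl} are
\[
a=(2/\alpha_2)^{1/(2H)}\,\Gamma\Big(1+\frac1{2H}\Big),\qquad b=\frac{2H\pi^{d/2}}{\Gamma(d/2)}.
\]
When $Hd=2$, we have $a^2=(2/\alpha_2)^{d/2}\Gamma^2(\frac{d+4}4)=(2/\alpha_2)^{d/2}(\frac d4)^2\Gamma^2(\frac d4)$. Therefore
\begin{equation}\label{const}
\frac{a^2b}{(2\pi)^d}=\frac{\frac d4B(\frac d4,\frac d4)}{(2\pi\alpha_2)^{d/2}},\qquad
\frac{4a^4b}{(2\pi)^{2d}}=\frac{dB(\frac d4,\frac d4)\Gamma^2(\frac{d+4}4)}{\pi^{d/2}(2\pi\alpha_2)^d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
The case $t=0$ is trivial. For $t>0$, let $T=e^{nt}$, $F(f)=\int_0^Tf(X_u)\,du$ and $w(z)=T\wedge|z|^{-d}$. Now $\lambda=\theta$, and \eqref{w} holds with $J$ in place of $J^2$. The moment formula has no sum over permutations:
\[
\E[F(f)^m]=\frac{m!}{(2\pi)^{md}}\int P(y)J(y)\,dy.
\]
Restricting this integral to a set $G$ costs at most $c\,\nu(G^c)$. Lemmas \ref{variance} and \ref{key}, the estimates \eqref{mass} and Step 1 of Proposition \ref{second} are unchanged.

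In place of $Q(y)$ we have $\theta^{r(y)}$. Deleting the longest entry shows that its sum over the $m!$ orders is $\theta(\theta+1)\cdots(\theta+m-1)=\E[Y_\theta^m]$. For $f$ as in Propositions \ref{first} and \ref{second} respectively, Lemma \ref{key} on $G_m$ and on $G$ therefore gives
\[
\frac{\E[F(f)^m]}{L^m}\to\Big(\frac{ab\,\wh f(0)}{(2\pi)^d}\Big)^m\E[Y_\theta^m],\qquad
\frac{\E[F(f)^{2p}]}{L^p}\to(2p-1)!!\Big(\frac{2a^2bV}{(2\pi)^{2d}}\Big)^p\E[Y_\theta^p].
\]
In the second case the normalized odd moments tend to $0$. For $Hd=1$ we have $ab/(2\pi)^d=(2\pi\alpha_2)^{-d/2}$ and $2a^2bV/(2\pi)^{2d}=\overline D_{f,d}$. The approximations that end Sections 3 and 4 then apply word for word.
\end{proof}

\end{document}
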